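\documentclass[12pt]{amsart}

\usepackage[lite]{amsrefs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\clspn}{\overline{span}}
\DeclareMathOperator{\rad}{Rad}
\newcommand{\HA}{\mathcal H}
\newcommand{\ApA}{\overline{ApA}}
\newcommand{\inv}{^{-1}}
\newcommand{\ideal}{\vartriangleleft}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hecke $C^*$-algebras and cyclic vectors]
{Hecke $C^*$-algebras, cyclic vectors, and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be the projection in $C^*(G)$ given by a compact open subgroup
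$H$ of $G$. Kaliszewski, Landstad and Quigg proved that the positive
representations of the Hecke algebra are exactly those which extend to
$pC^*(G)p$, and that they correspond to the representations of $G$
generated by their $H$-fixed vectors. Their theorem, including its
statements about the ideal generated by $p$ and about
$L^1$-completions, is derived here from one scalar GNS construction,
with no imprimitivity theorem. Short proofs of its applications to
directed pairs, subnormal subgroups and crossed products are included.
\end{abstract}

\maketitle

\section*{Introduction}

A subgroup $H_0$ of a group $G_0$ whose orbits on $G_0/H_0$ are finite
gives rise to a \emph{Hecke algebra} $\HA$, which acts on the
$H_0$-fixed vectors of every unitary representation of $G_0$. In the
wake of the work of Bost and Connes \cite{bc}, Hall \cite{hal} asked
whether all representations of $\HA$ arise in this way. She showed that
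they need not, but that they do under a positivity hypothesis. Tzanev
\cite{tza} and Gl\"ockner and Willis \cite{gw} replaced $(G_0,H_0)$ by
its \emph{Schlichting completion} $(G,H)$, in which $H$ is compact and
open. Then $\HA=pC_c(G)p$, where $p=\chi_H$ is a projection in
$A=C^*(G)$.

The general answer to Hall's question is the main theorem of
Kaliszewski, Landstad and Quigg
\cite{klq}*{Theorem~5.7 and Corollaries~5.11, 5.12, 5.19}. Call a
representation $\pi$ of $\HA$ \emph{positive} if $\pi(f^*f)\ge0$ for
all $f\in C_c(G)p$. The theorem says that
(1)~$\ApA$ is the enveloping $C^*$-algebra of $C_c(G)pC_c(G)$;
(2)~a representation of $\HA$ extends to $pAp$ exactly when it is
positive; and
(3)~the positive representations of $\HA$ form a category equivalent to
that of the group representations generated by their fixed vectors.
The same holds with $L^1(G)$ in place of $C_c(G)$.

In \cite{klq}, statement (1) is proved by a multiplier argument.
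Statements (2) and (3) then rest on Fell's imprimitivity theorem for
$*$-algebras \cite{fd}*{XI.6.15 and XI.7.2} and on Rieffel induction
\cite{rie}. To extend $\pi$, one induces it across $C_c(G)p$, applies
(1), induces back across both $Ap$ and $C_c(G)p$, and compares the
results. Later work, such as \cites{pal:quasi,lp}, takes the theorem
from \cite{klq}, and we know of no other proof of the whole statement.

Our point is that (1) and (2) are two cases of one short lemma, and that
(3) follows from this lemma and an identity for inner products. A proof
by induction of representations has to establish three things: a form
on a tensor product is positive, the induced operators are bounded, and
inducing back recovers $\pi$. None of these arises here. For cyclic
$\pi$ we put a scalar form on $C_c(G)p$ itself, and its positivity is
the hypothesis. The operators we construct are translations, which are
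isometric. Finally, $\HA$ is a subspace of $C_c(G)p$, so $\pi$ sits
inside the resulting representation from the start.

The tool is the classical Gelfand--Naimark--Segal construction. For
characters of commutative Hecke algebras its use belongs to the theory
of spherical functions (see Godement \cite{god}), and Larsen and Palma
\cite{lp}*{Section~3} identify positivity of such a character with
positive definiteness of its spherical function. The closest precedent
we know for our lemma is in a different setting: Ghosh and Jones
\cite{gj}*{Section~4} use a GNS construction to pass from a corner of a
tube algebra to the whole algebra. What we add is the observation that
one such construction, applied to the ideal as well as to the corner,
gives the full theorem of \cite{klq}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main}
contains the theorem and its entire proof. The rest of the paper
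concerns applications. In Section~\ref{sec:pos} we recover the
conditions of \cite{klq} under which $C^*(\HA)=pAp$ or $p$ is full, and
extend one of them to subnormal chains of any length. In
Section~\ref{sec:crossed} we deduce the description of $\ApA$ as a
twisted crossed product directly from~(1). Two examples are given in
Section~\ref{sec:ex}. No result of \cite{klq} is used in the proofs.

\section{Preliminaries}
\label{sec:prelim}

Representations of $*$-algebras are nondegenerate $*$-representations
by bounded operators on Hilbert space. Representations of groups are
unitary and strongly continuous, and share their names with their
integrated forms. Morphisms are bounded intertwiners. If $D$ is a dense
$*$-subalgebra of a $C^*$-algebra $B$, then $C^*(D)=B$ means that every
representation of $D$ extends to $B$. We use three textbook facts:
every representation is a direct sum of cyclic ones; representations of
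Banach $*$-algebras are continuous; and representations of a closed
ideal in a $C^*$-algebra extend uniquely to the algebra, with the same
intertwiners.

Throughout, $G$ is a locally compact group and $H$ is a compact open
subgroup of left Haar measure $1$. We abbreviate
\[
C_c=C_c(G)\subseteq L^1=L^1(G)\subseteq A=C^*(G),
\]
and let $p=\chi_H$, a projection in $C_c$. Elements of $G$ act as
unitary multipliers, with $(xf)(s)=f(x\inv s)$. If $f\in C_c$ is fixed
under left translation by an open subgroup $K$, then for $b\in C_c$
\begin{equation}
\label{finite}
bf=\int_G b(x)\,xf\,dx=\sum_{xK\in G/K}\Bigl(\int_{xK}b\Bigr)\,xf,
\end{equation}
and the sum is finite. Taking $f=p$ gives the first line of
\begin{align*}
X&:=C_cp=\spn Gp,\\
\HA&:=pC_cp=\spn pGp,\\
E&:=\spn C_cpC_c=\spn GpG,
\end{align*}
and the others follow because $\HA=pX$ and $E=\spn XX^*$. The Hecke
algebra $\HA$ consists of the $H$-biinvariant functions in $C_c$, and
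$E$ is a $*$-ideal of $C_c$ containing $X$. The closures of $\HA$ and
$E$ are $pL^1p$ and $\overline{L^1pL^1}$ in $L^1$, and $pAp$ and $\ApA$
in $A$. Since $xHx\inv$ fixes $xpy$, formula \eqref{finite} applies to
every $f\in E$.

\begin{defn}
A representation $\pi$ of $\HA$ (or of $pL^1p$) is \emph{positive} if
$\pi(f^*f)\ge0$ for all $f$ in $X$ (or in $L^1p$, respectively). A
representation $\sigma$ of $G$ on $W$ is \emph{$H$-smooth} if
$\clspn\sigma(G)W^H=W$, where $W^H$ is the space of $H$-fixed vectors.
\end{defn}

As $\sigma(p)$ is the projection onto $W^H$, we have
\begin{equation}
\label{essential}
\clspn\sigma(\HA)W=W^H,
\qquad
\clspn\sigma(E)W=\clspn\sigma(G)W^H.
\end{equation}
We write $\sigma^H$ for the representation of $pAp$ on $W^H$, and for
its restrictions to $pL^1p$ and $\HA$. By the second equality, the
$H$-smooth representations of $G$ are the same as the representations
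of $\ApA$.

\subsection*{Schlichting completions}
Let $(G_0,H_0)$ be a Hecke pair which is \emph{reduced}, that is, $G_0$
acts faithfully on $G_0/H_0$. We recall the construction of its
completion (\emph{cf.}\ \cites{tza,gw}). Let $G$ be the closure of
$G_0$ in the group of all permutations of $G_0/H_0$, with the topology
of pointwise convergence, and let $H$ be the stabilizer in $G$ of the
point $H_0$. Then $H$ is open and $G_0\cap H=H_0$, so $H$ is the
closure of $H_0$. It is compact, because $H_0$ lies in the product of
the finite symmetric groups of its orbits. The pair $(G,H)$ is again
reduced. By density the two pairs have the same cosets and double
cosets, and restriction of functions identifies $\HA$ with the Hecke
algebra of $(G_0,H_0)$.

\section{$C^*$-completions}
\label{sec:main}

Here is the theorem of \cite{klq}. We do not need to assume that
$(G,H)$ is reduced.

\begin{thm}
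\label{main}
Let $H$ be a compact open subgroup of a locally compact group $G$.
\begin{enumerate}
\item $C^*(E)=C^*(\overline{L^1pL^1})=\ApA$.
\item The representations of $\HA$ or $pL^1p$ which extend to $pAp$ are
precisely the positive ones. Thus $pAp$ is the enveloping $C^*$-algebra
of either algebra if and only if all representations of that algebra
are positive.
\item The functor $\sigma\mapsto\sigma^H$ is an equivalence from the
$H$-smooth representations of $G$, that is, the representations of
$\ApA$, to the positive representations of $\HA$ or of $pL^1p$. Its
inverse is induction via $X$ or $L^1p$, respectively.
\item Let $G_0$ be a dense subgroup of $G$, regarded as a discrete
group, and let $H_0=G_0\cap H$. Restriction identifies the category of
$H$-smooth representations of $G$ with that of $H_0$-smooth
representations of $G_0$. Hence the latter is also equivalent to the
category of positive representations of $\HA$.
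\end{enumerate}
\end{thm}

To treat the corner and the ideal together, let $(D,Y)$ be either
$(\HA,X)$ or $(E,E)$. In both cases $Y$ is invariant under left
translation, and
\[
D\subseteq Y,\qquad Y^*Y\subseteq D,\qquad \spn DY=D.
\]
(For the last equality use $pX=\HA$ and $xpy=(xp)(py)$.)

\begin{lem}
\label{gns}
Let $\pi$ be a representation of $D$ with $\pi(f^*f)\ge0$ for all
$f\in Y$. Then there is an $H$-smooth representation $\sigma$ of $G$ on
a Hilbert space $W$ such that $\pi$ is unitarily equivalent to
$\sigma|_D$ acting on $\clspn\sigma(D)W$.
\end{lem}

\begin{proof}
The conclusion is preserved by direct sums, so we may assume that $\pi$
has a cyclic vector $\xi$. By hypothesis the form
\[
\ip fg:=\ip{\pi(g^*f)\xi}{\xi}
\]
on $Y$ is positive semidefinite. Let $W$ be the Hausdorff completion,
and let $[f]$ be the image of $f$ in $W$. Since $(xg)^*(xf)=g^*f$, the
formula $\sigma(x)[f]=[xf]$ defines an action of $G$ on $W$ by
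unitaries. Each $f\in Y$ is fixed by an open subgroup, so $\sigma$ is
continuous, and \eqref{finite} gives
\[
\sigma(b)[f]=[bf]\qquad\text{for }b\in C_c,\ f\in Y.
\]
It is $H$-smooth because $Y$ is spanned by translates of its $H$-fixed
elements, namely $p$ if $Y=X$ and the $py$ if $Y=E$.

For $a\in D\subseteq Y$ we have $\|[a]\|=\|\pi(a)\xi\|$. So
$\pi(a)\xi\mapsto[a]$ extends to an isometry intertwining $\pi$ with
$\sigma|_D$, and its range is
\[
\overline{[D]}=\clspn{[DY]}=\clspn\sigma(D)W.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) and (ii). A representation as in Lemma~\ref{gns} is contractive for
the norm of $A$, because $\sigma$ is, and so extends to the closure of
$D$ in $A$. For $D=E$ the hypothesis of the lemma always holds, since
$\pi(f^*f)=\pi(f)^*\pi(f)$. For $D=\HA$ the hypothesis is positivity.
Given a representation of $\overline{L^1pL^1}$, or a positive
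representation of $pL^1p$, restrict it to $E$ or $\HA$ and extend; by
$L^1$-continuity the result extends the given representation.
Conversely, representations of $pAp$ restrict to positive
representations, as $f^*f\ge0$ in $pAp$ for all $f\in Ap$.

(iii). By (ii) and density, the positive representations of $\HA$ and
of $pL^1p$ form the same category, and each $\sigma^H$ belongs to it.
By Lemma~\ref{gns} and \eqref{essential}, every positive representation
is equivalent to some $\sigma^H$. Now let $\sigma$ and $\tau$ be
$H$-smooth, with $\sigma$ acting on $W$, and let $S$ intertwine
$\sigma^H$ with $\tau^H$. We must extend $S$ uniquely to an intertwiner
of $\sigma$ with $\tau$. The only candidate is given on a dense
subspace by
\begin{equation}
\label{extend}
\sum_i\sigma(x_i)\xi_i\longmapsto\sum_i\tau(x_i)S\xi_i
\qquad(x_i\in G,\ \xi_i\in W^H).
\end{equation}
We may assume $\|S\|\le1$. Then $R=(1-S^*S)^{1/2}$ commutes with
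$\sigma^H$, and $S^*S+R^2=1$. Expanding each square by means of
\[
\ip{\sigma(x)\xi}{\sigma(y)\eta}=\ip{\sigma^H(py\inv xp)\xi}{\eta}
\qquad(\xi,\eta\in W^H)
\]
or the same formula for $\tau$, we get
\[
\Bigl\|\sum_i\tau(x_i)S\xi_i\Bigr\|^2
+\Bigl\|\sum_i\sigma(x_i)R\xi_i\Bigr\|^2
=\Bigl\|\sum_i\sigma(x_i)\xi_i\Bigr\|^2.
\]
Thus \eqref{extend} is well defined and contractive, and it is clearly
equivariant. So the functor is an equivalence.

The representation induced from $\sigma^H$ is by definition left
multiplication on the Hausdorff completion of $X\odot W^H$ for the form
\[
\ip{f\otimes\xi}{g\otimes\eta}=\ip{\sigma^H(g^*f)\xi}{\eta}.
\]
The right side equals $\ip{\sigma(f)\xi}{\sigma(g)\eta}$. Hence
$f\otimes\xi\mapsto\sigma(f)\xi$ identifies the induced representation
with $\sigma$, and it carries $1\otimes S$ to \eqref{extend}. The same
applies with $L^1p$ in place of $X$.

(iv). Since $H$ is open, $H_0$ is dense in $H$. So restriction to $G_0$
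changes neither fixed vectors, nor smoothness, nor intertwiners, and we
need only extend a given $H_0$-smooth representation $\sigma$ of $G_0$
on $W$ to $G$. Each $w$ in the dense subspace $\spn\sigma(G_0)W^{H_0}$
is fixed by $G_0\cap K$, where $K$ is a finite intersection of
conjugates of $H$. So for $x\in G$ the map $y\mapsto\sigma(y)w$ is
constant on $G_0\cap xK$. Therefore the strong limit
\[
\overline\sigma(x)=\lim_{G_0\ni y\to x}\sigma(y)
\]
exists and is an isometry, equal to $\sigma(x)$ if $x\in G_0$. As
multiplication of contractions is strongly continuous,
$\overline\sigma$ is multiplicative, and hence unitary. It is
continuous because the open subgroup $K$ fixes $w$.
\end{proof}

\begin{rem}
Part (ii) also yields \cite{klq}*{Theorem~5.14}, by an argument of
Palma \cite{pal:quasi}. If $G$ is hermitian, that is, if each $f^*f$
has nonnegative spectrum in $L^1$, then for $f\in L^1p$ it has
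nonnegative spectrum in the corner $pL^1p$. So all representations of
$pL^1p$ are positive, and $C^*(pL^1p)=pAp$.
\end{rem}

\section{Positivity and fullness}
\label{sec:pos}

Put $T=\{\,t\in G\mid tHt\inv\supseteq H\,\}$. The pair $(G,H)$ is
called \emph{directed} if $G=T\inv T$. In that case, given $x,y\in G$
we can write $x\inv y=s\inv t$ with $s,t\in T$, and $z=xs\inv=yt\inv$
satisfies
\[
zHz\inv\subseteq xHx\inv\cap yHy\inv.
\]
The next result contains \cite{klq}*{Theorems~5.13, 6.4 and 6.5}.

\begin{thm}
\label{squares}
Suppose that one of the following holds\textup:
\begin{enumerate}
\item[(a)] $(G,H)$ is directed\textup;
\item[(b)] any finitely many conjugates of $H$ lie in a common compact
subgroup of $G$.
\end{enumerate}
Then for each $f\in X$ there are $g_1,\dots,g_m\in\HA$ with
$f^*f=\sum_i g_i^*g_i$, and $C^*(\HA)=C^*(pL^1p)=pAp$. If $(G,H)$ is
directed and reduced, then also $\ApA=A$.
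\end{thm}

Condition (b) holds if $H\ideal N\ideal G$: the conjugates of $H$ are
then normal in $N$, so the product of finitely many of them is a
compact subgroup. Both directedness and the existence of such an $N$
pass from a Hecke pair $(G_0,H_0)$ to its Schlichting completion, as
one sees by taking closures and using $G=G_0H$.

The reduction which opens the proof and the treatment of directed pairs
follow \cites{hal,klq}. In case (b) we use the usual normalization of a
finite frame, in place of the induction on commuting projections in
\cite{klq}.

\begin{proof}
It is enough to find $u_i\in X$ with $\sum_i u_iu_i^*f=f$. For then
$g_i=u_i^*f$ will do, so all representations of $\HA$ are positive, and
Theorem~\ref{main}(ii) applies; the statement for $pL^1p$ follows by
continuity. Write $f=\sum_1^n c_ix_ip$ and $H_i=x_iHx_i\inv$. The
projection $q_i=x_ipx_i\inv$ is the characteristic function of $H_i$,
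scaled to have integral~$1$.

In case (a), choose $z$ with $zHz\inv\subseteq\bigcap_i H_i$. This
subgroup fixes $f$, so $zpz\inv f=f$, and the single element $u=zp$
works.

In case (b), let $K$ be a compact subgroup containing every $H_i$, and
let $M\subseteq\bigcap_i H_i$ be an open normal subgroup of $K$. The
functions on $K/M$ form a finite-dimensional $C^*$-algebra inside $C_c$
which contains each $q_i$. In this algebra let $q$ be the support
projection of $s=\sum_i q_i$, and let $r$ be the inverse of $s^{1/2}$
on that support. Put $u_i=rx_ip$. Then $\sum_i u_iu_i^*=rsr=q$. Since
$q_i\le s$ we have $qq_i=q_i$, so $qx_ip=x_ip$ and $qf=f$.

Finally, if $(G,H)$ is directed and reduced, the conjugates of $H$ form
a downward directed family of compact sets with intersection $\{e\}$.
Every neighborhood of $e$ therefore contains one of them. So the
projections $xpx\inv\in E$ form an approximate identity for $L^1$, and
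hence for $A$.
\end{proof}

For subnormal subgroups, Palma \cite{pal:env} showed that $C^*(\HA)$
exists and equals $C^*(pL^1p)$. Case (b) identifies this algebra.

\begin{cor}
If $H=N_0\ideal N_1\ideal\cdots\ideal N_d=G$, then $C^*(\HA)=pAp$.
\end{cor}

\begin{proof}
Call a locally compact group \emph{locally elliptic} if each of its
compact subsets lies in a compact subgroup. By a theorem of Platonov
(see \cite{ch}*{Section~4.D}), every locally compact group $N$ has a
largest closed normal locally elliptic subgroup $\rad N$. The $N_i$ are
open, and $\rad N_i$ is invariant under all topological automorphisms
of $N_i$, hence normal in $N_{i+1}$. Thus
$H=\rad N_0\subseteq\cdots\subseteq\rad G$, which gives (b).
\end{proof}

\section{Crossed products}
\label{sec:crossed}

Let $G_0$ and $H_0$ be as in Theorem~\ref{main}(iv), and suppose that
$H_0\subseteq N_0\ideal G_0$. The closure $N=N_0H$ of $N_0$ is open and
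normal in $G$, and $G_0\cap N=N_0$. So a transversal $\Lambda$ for
$N_0$ in $G_0$ is also one for $N$ in $G$. Put
\[
I_0=\spn\{\,xpx\inv n\mid x\in G_0,\ n\in N_0\,\}.
\]
Since $E=\spn G_0pG_0$ and $xpy=(xpx\inv)xy$ is supported in $Nxy$, we
have
\begin{equation}
\label{graded}
E=\bigoplus_{t\in\Lambda}I_0t
\qquad\text{and}\qquad
I_0=E\cap C_c(N).
\end{equation}
Hence the closure $I$ of $I_0$ in $C^*(N)$ is an ideal, invariant under
conjugation by $G$. The twisted crossed product $B=I\times_{N_0}G_0$ of
Green \cite{gre} is $\clspn\mu(I)w(G_0)$, where $(\mu,w)$ is the
universal pair consisting of a nondegenerate homomorphism of $I$ and a
unitary homomorphism of $G_0$ such that
\[
w(x)\mu(b)w(x)^*=\mu(xbx\inv),\qquad \mu(b)w(n)=\mu(bn)
\]
for $b\in I$, $x\in G_0$ and $n\in N_0$. We now obtain
\cite{klq}*{Theorem~8.2} without Green's decomposition of $C^*(G)$.

\begin{thm}
\label{crossed}
With this notation, $I\times_{N_0}G_0\cong\ApA$. In particular, $pAp$
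is isomorphic to a full corner of $I\times_{N_0}G_0$.
\end{thm}

\begin{proof}
Representations of $G$ restrict to $N$, so the inclusion
$I_0\subseteq E$ extends to a homomorphism $I\to\ApA$. It is
nondegenerate because $xpy=(xpx\inv)(xpy)$. Universality gives a
homomorphism $\theta\colon B\to\ApA$ with $\theta(\mu(b)w(x))=bx$ for
$b\in I_0$ and $x\in G_0$.

By \eqref{graded} there is a linear map $\rho\colon E\to B$ with
$\rho(bt)=\mu(b)w(t)$ for $b\in I_0$ and $t\in\Lambda$. The second
relation on $(\mu,w)$ shows that this formula holds for all $t\in G_0$,
and the first then shows that $\rho$ is a $*$-homomorphism. By
Theorem~\ref{main}(i), $\rho$ extends to $\ApA$. The maps $\theta$ and
$\rho$ are mutually inverse on dense subspaces, hence everywhere.
\end{proof}

The abelian case gives \cite{klq}*{Theorem~7.1 and Corollary~8.3}.

\begin{cor}
Suppose that $N_0$ is abelian, and let
$\Omega=\bigcup_{x\in G_0}(xHx\inv)^\perp\subseteq\widehat N$. Then
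$C^*(\HA)=pAp$ and $\ApA\cong C_0(\Omega)\times_{N_0}G_0$. If
$G_0=N_0\rtimes Q$, the latter algebra is the ordinary crossed product
$C_0(\Omega)\times Q$. Moreover, $\ApA=A$ exactly when
$\Omega=\widehat N$.
\end{cor}

\begin{proof}
Theorem~\ref{squares} applies since $H\ideal N\ideal G$. The ideal $I$
is generated by the projections $xpx\inv$, whose Fourier transforms are
the characteristic functions of the sets $(xHx\inv)^\perp$. So
$I\cong C_0(\Omega)$. If $G_0=N_0\rtimes Q$, then $w|_{N_0}$ is
determined by $\mu$, and the pairs $(\mu,w)$ are just the covariant
pairs for $Q$.

If $\Omega=\widehat N$, then $\ApA$ contains $C_c(N)$, and with it an
approximate identity for $A$. If $\phi\in\widehat N\setminus\Omega$,
then the representation of $G$ induced from $\phi$ restricts on $N$ to
a direct sum of conjugates of $\phi$. None of these is trivial on $H$,
so this representation annihilates $p$, and $\ApA\ne A$.
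\end{proof}

\section{Examples}
\label{sec:ex}

\begin{ex}
The infinite dihedral group, considered in \cites{tza,klq}, shows that
the hypothesis of Lemma~\ref{gns} is needed when $D=\HA$. Let
$G=\langle a,b\mid b^2=e,\ bab=a\inv\rangle$ and $H=\{e,b\}$. Then
$\HA$ is the polynomial algebra on the self-adjoint element $pap$, so
$pap\mapsto r$ defines a representation for every real $r$. For
$f=p\pm ap$ we have $f^*f=2p\pm2pap$, so positivity forces $|r|\le1$.
Each value $r=\cos\alpha$ does come from $G$: let $a$ act on
$\mathbb C^2$ as the rotation through $\alpha$, and $b$ as a
reflection. Thus $pAp\cong C[-1,1]$.
\end{ex}

\begin{ex}
Let $G$ be the restricted wreath product of $S_3$ by any discrete
group, and let $H$ be generated by a transposition in one copy of
$S_3$. The conjugates of $H$ lie in the base group, which is locally
finite, so $C^*(\HA)=pAp$ by Theorem~\ref{squares}(b). Here $H$ is not
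subnormal, since it is not subnormal in $S_3$. Nor is the pair
directed, since $H$ is finite and so $T$ is its normalizer.
\end{ex}

\end{document}
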